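\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Bsf}{\mathsf B}
\newcommand{\Ksf}{\mathsf K}
\newcommand{\Msf}{\mathsf M}
\newcommand{\Nsf}{\mathsf N}
\newcommand{\Rsf}{\mathsf R}
\newcommand{\Usf}{\mathsf U}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\lv}{\boldsymbol\ell}
\newcommand{\Ropt}{\Rsf^\star_{\mathrm{u,c}}}
\newcommand{\RA}{\Rsf_{\mathrm A}}

\begin{document}

\title{On the Order Optimality of Device-to-Device Private Caching under Uncoded Cache Placement and User Collusion: A Short Proof}
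\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Device-to-Device (D2D) private caching, users serve one another from their caches while keeping their demands secret. Wan, Sun, Ji, Tuninetti and Caire showed that, under uncoded cache placement and user collusion, their virtual-user scheme is optimal to within a factor of $18$ for all system parameters. This paper gives a short, self-contained proof of that theorem, with $18$ replaced by $2$. Every bit is assigned to a user who always stores it, and one user is then played against the coalition of all the others. A union bound gives a single family of linear inequalities that covers every number of users, number of files and memory size. The factor $2$ is the best possible for this scheme. A finer count in the same argument recovers the two converse theorems of Wan et al.\ and determines the exact two-user tradeoff under uncoded cache placement.
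\end{abstract}

\section{Introduction}

Coded caching, due to Maddah-Ali and Niesen~\cite{MAN}, uses the memories of the receivers to make one transmission useful to several of them. In its D2D version~\cite{JCM} there is no server at delivery time. Each of $\Ksf$ users stores the equivalent of $\Msf$ out of $\Nsf$ files, and the users broadcast to each other. Wan, Sun, Ji, Tuninetti and Caire~\cite{WSJTC} added the requirement that no coalition of users learn anything about the remaining demands. Their main theorem~\cite[Theorem~7 and Corollary~3]{WSJTC} determines the optimal load under uncoded cache placement up to a factor of $18$. The purpose of this paper is to prove that theorem more simply.

\subsection{Brief review of known results}

\subsubsection{Private caching}
Virtual users were used to hide demands on a shared link in~\cite{WC,Kamath}. Scheme~A of~\cite{WSJTC} carries this idea over to D2D networks, with the delivery of Yu, Maddah-Ali and Avestimehr~\cite{YMA}. Scheme~B of~\cite{WSJTC} improves on it when $\Ksf=2$. Later converse bounds that exploit demand privacy, such as~\cite{YT,GRKDK,XCCX}, concern the shared-link model. We know of no proof of the D2D theorem other than the original one.

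\subsubsection{The existing proof}
The proof in~\cite{WSJTC} starts with two users. It builds a tree of cache configurations and derives two families of genie-aided inequalities. After Fourier--Motzkin elimination, the two families are added so that certain cache intersections cancel. The result is extended to $\Ksf$ users by forming two aggregate users, with a separate treatment of rounding. It is then combined with three known shared-link converses. The comparison with Scheme~A distinguishes $\Nsf<\Ksf$, $\Ksf\le\Nsf\le6\Ksf$ and $\Nsf>6\Ksf$, and in the last case it splits the small memories into three regimes.

\subsubsection{Private information retrieval (PIR) with side information}
Kadhe et al.~\cite{Kadhe} observed that the answer of a single PIR server must solve an index coding problem with one receiver per file. Wei, Banawan and Ulukus~\cite{WBU} studied PIR when the user caches a random fraction of each file, unknown to servers that hold the whole library. For one server, the formula in~\cite[Theorem~2]{WBU} becomes the right-hand side of~\eqref{eq:converse} below, with the caching ratio in place of $x$. Our converse shows that the same formula bounds the D2D load for every uncoded placement, once $x$ is suitably defined.

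\subsection{Contributions}
\begin{itemize}
\item[a)] {\bf A short proof for general $(\Ksf,\Nsf)$.} We prove one converse bound (Theorem~\ref{thm:converse}) and deduce that Scheme~A is optimal to within a factor of $2$ (Theorem~\ref{thm:gap}). Two choices make the proof short. First, each bit has an \emph{owner} who caches it with probability one, so only the memory spent on bits owned by others has to be counted. Second, we separate one user from the other $\Ksf-1$, instead of dividing the users into halves. One super-user then suffices, and no case analysis or external converse is needed.

\item[b)] {\bf Further consequences.} Replacing a union bound by an exact count (Theorem~\ref{thm:refined}) shows that Scheme~B is optimal under uncoded placement at every memory size (Theorem~\ref{thm:two}). It also recovers both converse theorems of~\cite{WSJTC} (Corollary~\ref{cor:old}).
\end{itemize}

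\begin{rem}[Origin of the ingredients]
Both schemes are from~\cite{WSJTC}, and are verified here only for completeness. That privacy forces a compatible cache to exist for every demand is the starting point of both~\cite{Kadhe} and~\cite{WSJTC}. We produce these caches by conditional resampling, as in the copy construction of~\cite{ZY}. Successive decoding by a super-user is the acyclic bound of index coding~\cite{BBJK}, which was averaged over decoding orders for caching in~\cite{WTP,YMA}. The count in Section~\ref{sub:refined} is the one behind the Caro--Wei bound~\cite{AS}. Everything that we use is proved below.
\hfill$\square$
\end{rem}

\subsection{Paper organization}
Section~\ref{sec:model} recalls the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} treat achievability and converse. The entire proof of the main theorem consists of Section~\ref{sub:A}, Section~\ref{sub:conv} and Appendix~\ref{app:gap}.

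\subsection{Notation convention}
We write $[a:b]=\{a,\ldots,b\}$ and $[n]=[1:n]$. Sets are calligraphic and system parameters are sans-serif. The subscript $-k$ collects all users other than $k$, as in $X_{-k}=(X_j:j\ne k)$. A binomial coefficient $\binom ab$ is zero unless $0\le b\le a$.

\section{System Model}
\label{sec:model}

The model is that of~\cite{WSJTC}, with $\Ksf,\Nsf\ge2$. The library $F$ consists of $\Nsf\Bsf$ independent uniform bits. They are indexed by $\Ic=\Ic_1\cup\cdots\cup\Ic_{\Nsf}$, where $\Ic_n$ holds the $\Bsf$ positions of file $n$. We write $F[\Ac]$ for the bits at the positions $\Ac\subseteq\Ic$.

User $k$ has local randomness $P_k$ and a demand $d_k$, which takes each value in $[\Nsf]$ with positive probability. The variables $F,P_1,\ldots,P_{\Ksf},d_1,\ldots,d_{\Ksf}$ are independent.

{\it Uncoded Cache Placement.} The variable $P_k$ determines a set $\Sc_k\subseteq\Ic$, and user $k$ stores $Z_k=F[\Sc_k]$.

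{\it Delivery Phase.} User $k$ first announces a query $\ell_k$, generated from $(P_k,Z_k,d_k)$ and possibly from fresh private coins. Let $\lv=(\ell_1,\ldots,\ell_{\Ksf})$. User $k$ then broadcasts a function $X_k$ of $(P_k,Z_k,\lv)$. We require
\begin{equation}
H\big(F[\Ic_{d_k}]\,\big|\,P_k,Z_k,d_k,\lv,X_1,\ldots,X_{\Ksf}\big)=0,\quad\forall k\in[\Ksf].
\label{eq:dec}
\end{equation}

{\it Colluding Users.} For each nonempty coalition $\Tc\subseteq[\Ksf]$ we require
\begin{equation}
I\big((d_k:k\notin\Tc)\,;\,(P_k,Z_k,d_k:k\in\Tc),\lv,X_1,\ldots,X_{\Ksf}\big)=0.
\label{eq:priv}
\end{equation}

{\it Memory and Load.} In~\cite{WSJTC} the lengths of $P_k$ and $\ell_k$ do not scale with $\Bsf$. We need only $H(P_k)+H(\ell_k)=o(\Bsf)$. The pair $(\Msf,\Rsf)$ is achievable if, as $\Bsf\to\infty$, there are such schemes with
\[
H(Z_k)\le\Msf\Bsf+o(\Bsf)\quad\forall k\in[\Ksf],\qquad \sum_{k\in[\Ksf]}H(X_k)\le\Rsf\Bsf+o(\Bsf).
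\]
For $\Msf\in[\Nsf/\Ksf,\Nsf]$, the infimum of the achievable loads is denoted by $\Ropt$. We regard all loads as functions of the normalized spare memory
\begin{equation}
x:=\frac{\Ksf\Msf-\Nsf}{\Usf}\in[0,1],\qquad\text{where }\Usf:=(\Ksf-1)\Nsf.
\label{eq:x}
\end{equation}

\section{Main Results}
\label{sec:main}

\subsection{Results for general $(\Ksf,\Nsf)$}

We first recall the performance of Scheme~A, which is verified in Section~\ref{sub:A}.

\begin{thm}[Scheme A, from~\cite{WSJTC}]
\label{thm:A}
We have $\Ropt\le\RA$, where $\RA$ is the lower convex envelope of the points
\begin{equation}
(x,\Rsf)=\left(\frac{t-1}{\Usf},\ \frac{\binom{\Usf}{t}-\binom{\Usf-\Nsf}{t}}{\binom{\Usf}{t-1}}\right),\quad t\in[\Usf+1].
\label{eq:A}
\end{equation}
The memory at the $t$-th point is $\Msf=(\Nsf+t-1)/\Ksf$.
\end{thm}

The following bound is proved in Section~\ref{sub:conv}.

\begin{thm}[Converse bound]
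\label{thm:converse}
For every $r\in[\Nsf]$,
\begin{equation}
\Ropt\ge r-\frac{r(r+1)}{2}\,x.
\label{eq:converse}
\end{equation}
\end{thm}

Comparing the two theorems at the corners of~\eqref{eq:converse} gives the main result (see Appendix~\ref{app:gap}). It is~\cite[Theorem~7 and Corollary~3]{WSJTC} with $2$ in place of $18$.

\begin{thm}[Order optimality of Scheme A]
\label{thm:gap}
For all $\Ksf,\Nsf\ge2$ and all $\Msf\in[\Nsf/\Ksf,\Nsf]$,
\[
\Ropt\le\RA\le2\,\Ropt.
\]
\end{thm}

\subsection{Further results from a finer count}

The statements in this subsection are not needed for Theorem~\ref{thm:gap}. Call a pair $\alpha,\beta\ge0$ \emph{admissible} if $\alpha-\beta j\le1/(1+j)$ for every integer $j\ge0$. The next bound is proved in Section~\ref{sub:refined}.

\begin{thm}[Refined converse bound]
\label{thm:refined}
For every admissible pair,
\begin{equation}
\Ropt\ge\Nsf\big(\alpha(1-x)-\beta(\Nsf-1)x\big).
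\label{eq:refined}
\end{equation}
\end{thm}

For two users, collusion adds no constraint. In~\cite[Theorem~5]{WSJTC}, Scheme~B was shown to be optimal for small and for large memories, and within a factor of $3$ in between. Appendix~\ref{app:two} closes this gap.

\begin{thm}[Exact tradeoff for the two-user system]
\label{thm:two}
For $\Ksf=2$, the graph of $\Ropt$ is the piecewise linear curve through the points of Scheme~B,
\begin{equation}
\left(x_j,\ \frac{\Nsf(1-x_j)}{j+1}\right),\quad x_j:=\frac{j}{\Nsf-1+j},\quad j\in[0:\Nsf-1],
\label{eq:B}
\end{equation}
and the point $(1,0)$. Consequently, no constant smaller than $2$ is valid in Theorem~\ref{thm:gap}.
\end{thm}

Finally, Appendix~\ref{app:old} derives the earlier converse bounds.

\begin{cor}
\label{cor:old}
Let $\Nsf\ge\Ksf\ge2$ and $\Msf=(\Nsf+2y)/\Ksf$ with $y\in[0,\Nsf/2]$. Then $\Ropt$ is at least $\Ksf(1-3y/\Nsf)$, at least $\Ksf(1/2-y/\Nsf)$, and at least
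\begin{equation}
\Nsf-2y-\frac{4y+(\Nsf-\Ksf/2)h}{h+2}
+\frac{h^2(\Nsf-\Ksf/2)-\Nsf(2\Nsf/\Ksf-3)+h(\Nsf+\Ksf/2)}{(h+1)(h+2)}\cdot\frac{2y}{\Nsf}
\label{eq:old}
\end{equation}
for each integer $h$ with $0\le h\le2\Nsf/\Ksf-3$.
\end{cor}

For $\Ksf=2$ this is~\cite[Theorem~4]{WSJTC}. For $\Ksf\ge3$ it implies~\cite[Theorem~6]{WSJTC}, where the same expressions are multiplied by rounding factors in $(0,1]$.

\section{Achievable Schemes}
\label{sec:ach}

\subsection{Proof of Theorem~\ref{thm:A}: Description of Scheme A}
\label{sub:A}

{\it Placement Phase.}
Call the elements of $[\Ksf]\times[\Nsf]$ effective users, and let $\Uc_j=([\Ksf]\setminus\{j\})\times[\Nsf]$, so that $|\Uc_j|=\Usf$. Split file $n$ into equal subfiles $F^j_{n,\Vc}$, one for each $j\in[\Ksf]$ and each $(t-1)$-subset $\Vc\subseteq\Uc_j$. User $k$ draws $P_k$ uniformly from $[\Nsf]$ and sets $\theta_k=(k,P_k)$. It stores the subfiles with $j=k$ or $\theta_k\in\Vc$. The memory used is
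\[
\frac{\Nsf}{\Ksf}\Big(1+(\Ksf-1)\frac{t-1}{\Usf}\Big)=\frac{\Nsf+t-1}{\Ksf}.
\]

{\it Delivery Phase.}
The query $\ell_k$ is a uniformly chosen permutation of $[\Nsf]$ subject to $\ell_k(P_k)=d_k$. Effective user $v=(k,p)$ is given the demand $q(v)=\ell_k(p)$. For each $t$-subset $\Gc\subseteq\Uc_j$, put
\[
W^j_{\Gc}=\bigoplus_{v\in\Gc}F^j_{q(v),\Gc\setminus\{v\}}.
\]
User $j$ fixes some $j'\ne j$ and sets $\Lc=\{j'\}\times[\Nsf]$, which contains exactly one requester of each file. It broadcasts the messages $W^j_{\Gc}$ with $\Gc\cap\Lc\ne\emptyset$. There are $\binom{\Usf}{t}-\binom{\Usf-\Nsf}{t}$ of them, which gives the load in~\eqref{eq:A}.

{\it Decodability.}
The omitted messages are recovered as in~\cite[Lemma~1]{YMA}. If $\Gc\cap\Lc=\emptyset$, then
\[
\bigoplus_{\Dc}W^j_{(\Gc\cup\Lc)\setminus\Dc}=0,
\]
where $\Dc$ runs over the subsets of $\Gc\cup\Lc$ with exactly one requester of each file. Indeed, the subfiles in this sum are indexed by pairs $(\Dc,v)$ with $v\in(\Gc\cup\Lc)\setminus\Dc$. Exchanging $v$ with the requester of $q(v)$ in $\Dc$ matches them in equal pairs. The term $\Dc=\Lc$ is $W^j_{\Gc}$, and all other terms were broadcast. User $k$ now obtains each missing subfile $F^j_{d_k,\Vc}$ from $W^j_{\Vc\cup\{\theta_k\}}$, whose other summands it has cached.

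{\it Privacy.}
For every permutation $\sigma$,
\[
\Pr\{\ell_k=\sigma\mid d_k=n\}=\frac{\Pr\{P_k=\sigma^{-1}(n)\}}{(\Nsf-1)!}=\frac1{\Nsf!}.
\]
The queries are generated independently of each other and of $F$. Hence the demands outside a coalition $\Tc$ are independent of $(F,\lv,(P_k,d_k:k\in\Tc))$. This tuple determines all that the coalition sees, so~\eqref{eq:priv} holds. The same argument applies when independent instances of the scheme run on disjoint parts of the files, which gives the convex envelope.
\hfill$\blacksquare$

\subsection{Description of Scheme B}
\label{sub:B}

This scheme is used only for Theorem~\ref{thm:two}. Let $\Ksf=2$, $j\in[0:\Nsf-1]$, $a=\binom{\Nsf-2}{j-1}$ and $c=\binom{\Nsf-1}{j}$. The users store complementary halves of every file. We describe how user~1 serves user~2. The other direction is symmetric and uses independent randomness.

{\it Placement Phase.}
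User~1's half of each file is split into $a+c$ equal subfiles. User~2 caches $a$ of them, chosen uniformly and independently for each file. Thus $x=a/(a+c)=x_j$.

{\it Delivery Phase.}
For each $(j+1)$-subset $\Gc\subseteq[\Nsf]$, user~2 asks for the XOR of one subfile from each file $n\in\Gc$. It picks a cached subfile if $d_2\in\Gc\setminus\{n\}$ and an uncached one otherwise, uniformly and without repetition. A file $n\ne d_2$ supplies $a$ cached and $\binom{\Nsf-2}{j}\le c$ uncached subfiles. File $d_2$ supplies all its $c$ uncached subfiles. Each of these is added to cached subfiles only, so user~2 decodes.

{\it Privacy and Performance.}
Whatever $d_2$ is, the assignment of subfiles of file $n$ to the sets $\Gc\ni n$ is a uniform injection, independently over $n$. Privacy follows as for Scheme~A. The total load is $\binom{\Nsf}{j+1}/(a+c)=\Nsf(1-x_j)/(j+1)$, as in~\eqref{eq:B}.

\section{Converse Bounds under Uncoded Cache Placement and User Collusion}
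\label{sec:conv}

\subsection{Example of converse}

Take $\Ksf=\Nsf=2$ and $\Msf=6/5$, the example of~\cite{WSJTC}. For illustration, suppose that the users always store complementary halves of each file. Each has room for $\Bsf/10$ further bits per file.

User~1 cannot tell what user~2 wants. Hence $X_1$ serves two possible caches of user~2, one demanding each file. The first cache lacks $\Bsf/2-\Bsf/10$ bits of file~1. At least $\Bsf/2-2\Bsf/10$ bits of file~2 are absent from both caches. A receiver holding all other bits can imitate the first cache and then the second, and so learns at least $7\Bsf/10$ bits from $X_1$. The same holds for $X_2$, so $\Rsf\ge7/5$. This is~\eqref{eq:converse} with $r=2$ and $x=1/5$. The general proof assumes no such symmetry.

\subsection{Proof of Theorem~\ref{thm:converse}}
\label{sub:conv}

Consider schemes achieving $(\Msf,\Rsf)$.

{\it Step 1: Every bit has an owner.}
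A bit that nobody caches is independent of all caches, queries and transmissions, and its file is demanded with positive probability. By~\eqref{eq:dec}, therefore,
\begin{equation}
\Sc_1\cup\cdots\cup\Sc_{\Ksf}=\Ic\quad\text{with probability one.}
\label{eq:cover}
\end{equation}
The sets $\Sc_k$ are independent, so $\prod_k\Pr\{b\notin\Sc_k\}=0$ for each $b\in\Ic$. Thus some user caches $b$ with probability one. Choose one such user as the owner of $b$, and let $\Oc_k$ be the set of positions owned by user $k$. These sets are deterministic and partition $\Ic$.

Put $e_{k,n}=\E|(\Ic_n\setminus\Oc_k)\cap\Sc_k|$. Since $\E|\Sc_k|=H(Z_k|P_k)\le\Msf\Bsf+o(\Bsf)$, we have
\begin{equation}
\sum_k|\Ic\setminus\Oc_k|=\Usf\Bsf,\qquad
\sum_{k,n}e_{k,n}=\sum_k\E|\Sc_k|-\Nsf\Bsf\le x\Usf\Bsf+o(\Bsf).
\label{eq:budget}
\end{equation}

{\it Step 2: The other users serve $\Nsf$ copies of user $k$.}

\begin{lem}
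\label{lem:copies}
Fix $k\in[\Ksf]$. There are random sets $\Sc^1,\ldots,\Sc^{\Nsf}$, each distributed as $\Sc_k$, such that for every sequence $u_1,\ldots,u_r$ of distinct files,
\begin{equation}
\sum_{j\ne k}H(X_j)\ge\sum_{i=1}^r\E|\Ac_i|-o(\Bsf),\qquad
\Ac_i:=\Ic_{u_i}\setminus(\Sc^{u_1}\cup\cdots\cup\Sc^{u_i}).
\label{eq:key}
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $\Cc=\bigcup_{j\ne k}\Sc_j$ and $Y=(P_{-k},d_{-k},\lv,X_{-k})$. We first check that user $k$ can decode without the bits that it alone stores. That is, for some function $\psi$, with probability one,
\begin{equation}
\Ic\setminus\Sc_k\subseteq\Cc\quad\text{and}\quad
F[\Ic_{d_k}\setminus\Sc_k]=\psi\big(d_k,P_k,Y,F[\Sc_k\cap\Cc]\big).
\label{eq:psi}
\end{equation}
The inclusion is~\eqref{eq:cover}. Condition on all the $P_j$ and $d_j$, and on $F[\Sc_k\cap\Cc]$. The blocks $G=F[\Sc_k\setminus\Cc]$ and $G'=F[\Cc\setminus\Sc_k]$ are independent. They remain so given $\lv$, because $\ell_k$ is generated from $G$ and $\ell_{-k}$ from $G'$, with separate coins. They remain so given also $X_{-k}$, which is now a function of $G'$. Under this conditioning, $F[\Ic_{d_k}\setminus\Sc_k]$ is a function of $G$ by~\eqref{eq:dec}, and it is a part of $G'$. It is therefore constant, which proves~\eqref{eq:psi}.

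Next we construct the copies. By~\eqref{eq:priv} with $\Tc=[\Ksf]\setminus\{k\}$, the variable $V=(Y,F[\Cc])$ is independent of $d_k$. When $V=v$, draw $P^n$, for each $n\in[\Nsf]$, from the law of $P_k$ given $\{V=v,\,d_k=n\}$. By this independence,
\begin{equation}
(V,P^n)\ \text{ has the law of }\ (V,P_k)\ \text{ given }d_k=n.
\label{eq:copy}
\end{equation}
In particular $P^n$ is distributed as $P_k$. Let $\Sc^n$ be the set that user $k$ caches when its randomness is $P^n$. For a fixed value of $d_k$, statement~\eqref{eq:psi} involves only $(V,P_k)$. By~\eqref{eq:copy} it transfers to the copies: with probability one,
\begin{equation}
F[\Ic_n\setminus\Sc^n]=\psi\big(n,P^n,Y,F[\Sc^n\cap\Cc]\big),\quad\forall n\in[\Nsf].
\label{eq:psin}
\end{equation}

Finally, let $Q=(P^1,\ldots,P^{\Nsf},P_{-k},d_{-k},\lv)$. Then $H(Q)=o(\Bsf)$, and $Q$ determines the disjoint union $\Ac=\Ac_1\cup\cdots\cup\Ac_r$. Give a super-user $Q$, $X_{-k}$ and $F[\Ic\setminus\Ac]$. The set $\Sc^{u_i}$ avoids $\Ac_i,\ldots,\Ac_r$. So once the super-user has recovered $F[\Ac_1],\ldots,F[\Ac_{i-1}]$, it knows $F[\Sc^{u_i}]$, and~\eqref{eq:psin} gives it $F[\Ac_i]$. By induction it recovers the library. Hence
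\[
\Nsf\Bsf\le H(Q)+H(X_{-k})+H\big(F[\Ic\setminus\Ac]\,\big|\,Q\big)
\le o(\Bsf)+\sum_{j\ne k}H(X_j)+\Nsf\Bsf-\E|\Ac|,
\]
which is~\eqref{eq:key}.
\end{IEEEproof}

{\it Step 3: A union bound.}
Each of $\Sc^{u_1},\ldots,\Sc^{u_i}$ contains on average $e_{k,u_i}$ positions of $\Ic_{u_i}\setminus\Oc_k$. Therefore
\begin{equation}
\E|\Ac_i|\ge|\Ic_{u_i}\setminus\Oc_k|-i\,e_{k,u_i}.
\label{eq:union}
\end{equation}
Insert this in~\eqref{eq:key} and average over all sequences of $r$ distinct files. Each $u_i$ is then uniform on $[\Nsf]$, so
\[
\sum_{j\ne k}H(X_j)\ge\frac r{\Nsf}|\Ic\setminus\Oc_k|-\frac{r(r+1)}{2\Nsf}\sum_ne_{k,n}-o(\Bsf).
\]
Summing over $k$ and using~\eqref{eq:budget} gives
\[
(\Ksf-1)\Rsf\Bsf\ge\frac{\Usf\Bsf}{\Nsf}\Big(r-\frac{r(r+1)}2x\Big)-o(\Bsf).
\]
Since $\Usf/\Nsf=\Ksf-1$, letting $\Bsf\to\infty$ proves~\eqref{eq:converse}.
\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:refined}}
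\label{sub:refined}

Take $r=\Nsf$ in~\eqref{eq:key} and average over all orders of the files. For $b\in\Ic_n\setminus\Oc_k$, let $J$ be the number of indices $m\ne n$ with $b\in\Sc^m$. Position $b$ is counted exactly when $b\notin\Sc^n$ and $n$ precedes these $J$ indices. By admissibility, its average contribution is
\[
\frac{\mathbf 1\{b\notin\Sc^n\}}{1+J}\ge\alpha\,\mathbf 1\{b\notin\Sc^n\}-\beta J.
\]
The right-hand side has expectation $\alpha-(\alpha+\beta(\Nsf-1))\Pr\{b\in\Sc_k\}$. Sum over $b\notin\Oc_k$ and over $k$, and use~\eqref{eq:budget}:
\[
(\Ksf-1)\Rsf\Bsf\ge\Usf\Bsf\big(\alpha-(\alpha+\beta(\Nsf-1))x\big)-o(\Bsf).
\]
This proves~\eqref{eq:refined}.
\hfill$\blacksquare$

\section{Conclusions}
Under uncoded cache placement and user collusion, the order optimality of Scheme~A follows from one decoding argument and a union bound. The resulting factor $2$ is sharp, and the same argument settles the two-user tradeoff. Our bounds do not apply to coded placement, and we leave open the exact tradeoff for $\Ksf\ge3$.

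\appendices

\section{Proof of Theorem~\ref{thm:gap}}
\label{app:gap}

Let $L$ be the piecewise linear function on $[0,1]$ with corners $(0,\Nsf)$ and $\big(\frac1r,\frac{r-1}2\big)$, $r\in[\Nsf]$. On $[\frac1{r+1},\frac1r]$, for $r<\Nsf$, it is the $r$-th line in~\eqref{eq:converse}. On $[0,\frac1{\Nsf}]$ it is the $\Nsf$-th line. Hence $\Ropt\ge L$.

The function $\RA$ is convex, nonnegative and zero at $x=1$, so it is nonincreasing. Also $\RA(0)=\Nsf$. For an integer $r\ge1$, choose $t=\lfloor\Usf/r\rfloor+1$. Then $(t-1)/\Usf\le1/r$ and $rt\ge\Usf+1$, so
\begin{equation}
\RA(1/r)\le\frac{\binom{\Usf}{t}}{\binom{\Usf}{t-1}}=\frac{\Usf+1}{t}-1\le r-1.
\label{eq:corner}
\end{equation}
Thus $\RA\le2L$ at every corner of $L$. By convexity, $\RA\le2L\le2\Ropt$ on all of $[0,1]$. The inequality $\Ropt\le\RA$ is Theorem~\ref{thm:A}.
\hfill$\blacksquare$

\begin{rem}[Correlated placements]
The independence of $P_1,\ldots,P_{\Ksf}$ is part of the model in~\cite{WSJTC}, and our converse uses it only to find owners. Without it, the proof still gives a factor of $4$. By~\eqref{eq:copy}, the pair $(\Cc,\Sc^n)$ is distributed as $(\Cc,\Sc_k)$, so~\eqref{eq:union} can be replaced by
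\[
\E|\Ac_i|\ge\E|\Ic_{u_i}\cap\Cc|-i\,\E|\Ic_{u_i}\cap\Cc\cap\Sc_k|.
\]
In the sum over $k$, a bit cached by exactly $c$ users contributes $\Ksf-1$ if $c=1$, and $\Ksf-ic$ if $c\ge2$. Both are at least $\Ksf-1-(2i-1)(c-1)$. The expected sum of $c-1$ over all bits is at most $x\Usf\Bsf+o(\Bsf)$, so Step~3 gives $\Rsf\ge r-r^2x$. Apart from $(0,\Nsf)$, the corners of this bound are at $x=\frac1{2r-1}$, with height $\frac{r(r-1)}{2r-1}\ge\frac{r-1}2$. There $\RA\le2(r-1)$ by~\eqref{eq:corner}.
\hfill$\square$
\end{rem}

\section{Proof of Theorem~\ref{thm:two}}
\label{app:two}

The curve is achievable by Section~\ref{sub:B} and memory sharing. For $h\in[0:\Nsf-2]$, take $\alpha=\frac2{h+2}$ and $\beta=\frac1{(h+1)(h+2)}$. The line $\alpha-\beta j$ meets the convex function $1/(1+j)$ at $j=h$ and $j=h+1$, so the pair is admissible. Since $(\Nsf-1)x_j=j(1-x_j)$, the bound~\eqref{eq:refined} at $x_j$ equals $\Nsf(1-x_j)(\alpha-\beta j)$. It therefore passes through the points~\eqref{eq:B} with $j=h$ and $j=h+1$. The last segment, from $(1/2,1/2)$ to $(1,0)$, is~\eqref{eq:converse} with $r=1$.

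For $\Ksf=2$ the loads in~\eqref{eq:A} are $(\Nsf+1)/t-1$, which is convex in $t$. So for even $\Nsf$ we have $\RA(1/2)=\Nsf/(\Nsf+2)$, while $\Ropt(1/2)=1/2$. The ratio tends to $2$ as $\Nsf\to\infty$.
\hfill$\blacksquare$

\section{Proof of Corollary~\ref{cor:old}}
\label{app:old}

Put $\delta=2y/\Nsf=(\Ksf-1)x$ and $\nu=2\Nsf/\Ksf$. Taking $r=\Ksf$ and $r=\Ksf-1$ in~\eqref{eq:converse} gives the first two bounds:
\[
\Ropt\ge\Ksf\Big(1-\frac{\Ksf+1}{\Ksf-1}\cdot\frac\delta2\Big)\ge\Ksf\Big(1-\frac{3\delta}2\Big),\qquad
\Ropt\ge\Ksf-1-\frac{\Ksf\delta}2\ge\frac{\Ksf}2(1-\delta).
\]
Collecting terms shows that~\eqref{eq:old} equals $\Nsf\big(\alpha(1-\delta)-\beta(\nu-1)\delta\big)$, where
\[
\alpha=\frac{2\nu+h}{\nu(h+2)},\qquad\beta=\frac{\nu+2h}{\nu(h+1)(h+2)}.
\]
We have $x\le\delta$. We also have $(\Nsf-1)x\le(\nu-1)\delta$, because
\[
(\nu-1)(\Ksf-1)-(\Nsf-1)=\frac{(\Nsf-\Ksf)(\Ksf-2)}{\Ksf}\ge0.
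\]
By Theorem~\ref{thm:refined}, it remains to check that $(\alpha,\beta)$ is admissible. After clearing denominators, the condition reads
\[
h(1+j)(h+1-2j)\le\nu(h-j)(h+1-j).
\]
If $2j>h$, the left side is nonpositive and the right side is nonnegative. If $2j\le h$, multiply the inequalities $h\le2(h-j)$, $1+j\le\nu/2$ and $h+1-2j\le h+1-j$.
\hfill$\blacksquare$

\end{document}
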